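\documentclass[sigconf,nonacm]{acmart}
\usepackage{mathtools}
\renewcommand{\phi}{\varphi}
\newcommand\wloop{\textbf{loop (*)}}
\newcommand\wforall{\textbf{forall}}
\newcommand\wmay{\textbf{may}}
\newcommand\wadd{\mathbin{{+}{=}}}
\newcommand\wsub{\mathbin{{-}{=}}}
\newcommand\wpm{\mathbin{{\pm}{=}}}
\newcommand\ext{\sqsubseteq}
\newcommand\sm{\mathrm{sum}}
\newcommand\rel[1]{\mathit{#1}}
\newcommand\TwoExp{\textsc{2ExpTime}}
\newcommand\ThreeExp{\textsc{3ExpTime}}

\begin{document}

\title{Deciding Non-interference in Multi-agent Workflows against Unbounded Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a workflow with loops keeps its secrets when arbitrarily many
participants collude. The problem is undecidable in general, and existing
decision procedures for such workflows fix the size of the coalition. We prove
that it is decidable for \emph{event-driven} workflows, which may use relations
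of any arity, recursion, projection, negation and deletion. It is
\ThreeExp-complete, and \TwoExp-complete for bounded width. The smallest
successful coalition can have triply exponential size. Dropping either of the
two conditions that define the class makes the problem undecidable. The upper
bounds come from a new decision procedure for guarded first-order transition
systems, which requires no stratification.
\end{abstract}

\maketitle

\section{Introduction}

A conference management system must hide the reviews of a paper from every
committee member who is in conflict with it. Blocking direct access is not
enough. A second member may read the reviews and signal their content by what he
does elsewhere in the system, a third may notice the signal and pass it on, and
so forth. A security proof should therefore cover every number of participants,
and every number of conspirators among them.

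Finkbeiner, M\"uller, Seidl and Z\u{a}linescu~\cite{CCS17} formalize this
requirement as non-interference~\cite{GM82} in the presence of \emph{causal}
agents, whose actions may depend on everything they have seen. Loop-free
workflows can be checked with all agents causal~\cite{ATVA16}, under suitable
restrictions. For workflows with loops, the procedure of~\cite{CCS17} needs a
fixed bound on the number of causal agents, and it excludes updates that
\emph{omit} variables, that is, projections. The same paper shows that removing
either restriction makes its verification problems undecidable. Later work
infers invariants~\cite{CSF18}, and decides non-interference for stratified
systems and coalitions of bounded size~\cite{MS22}. We know of no earlier
decision procedure that handles loops together with unbounded coalitions.

We give such a procedure for the class of \emph{event-driven} workflows. The
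class puts no restriction on blocks that are triggered by the choice of an agent
or by external input. These blocks may omit variables, test for absent tuples,
delete tuples, and depend on each other recursively in nested loops. Only the
remaining, \emph{automatic} blocks are restricted. They must not omit variables,
and a loop may contain just one of them, which refreshes derived data. The
conference workflow of~\cite{CCS17} is event-driven. For quantifier-free
declassification conditions, we show that non-interference against unbounded
coalitions is \ThreeExp-complete, and \TwoExp-complete for bounded width
(Theorems~\ref{thm:main} and~\ref{thm:hard}).

The proof rests on one observation. A participant cannot tell how many others
have caused an update that he sees. Hence anything that has happened to him once
can be made to happen again, by a copy of the original cause that has been
waiting for its turn. Repeating cycles in this way is a confluent operation on
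histories. Up to this operation, a bounded group of participants has only
finitely many histories, and we compute them by saturation. The argument decides
safety for a general class of first-order transition systems
(Theorem~\ref{thm:safety}). It also shows that such a system, seen from a fixed
set of participants, is exactly a finite automaton that can be computed
(Theorem~\ref{thm:regular}).

We then determine the limits of the result. Automatic blocks that omit variables
make the problem undecidable, and so does a second refreshing block in a loop
(Theorem~\ref{thm:undec}). Checking small coalitions is no substitute for our
procedure: some workflows leak only if triply exponentially many agents
cooperate (Theorem~\ref{thm:coalition}).

\section{Preliminaries}\label{sec:prelim}

A \emph{signature} has finitely many sorts, a finite set $C$ of constants with
at least one of each sort, and finitely many relation symbols. The latter are
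divided into \emph{state}, \emph{input} and \emph{event} symbols. A
\emph{domain} is a sorted set that contains $C$, and constants denote
themselves. A \emph{fact} over a domain $X$ is a well-sorted atom $R(\bar d)$
with arguments in $X$. Facts with an event symbol are called \emph{events}. For
a domain $Y\subseteq X$, the \emph{projection} $S|Y$ of a set of facts keeps
those over $Y$. Tuples and words are projected componentwise. Formulas may use
equality, and $\oplus$ denotes exclusive or.

\subsection{Guarded Systems}

\paragraph{\bf Syntax}
A \emph{guarded system} is a finite directed graph with an entry node $v_0$.
Every edge $e$ carries finitely many \emph{rules}
\[ A(\bar t)\land\psi\ \to\ W(\bar u). \]
Here $A$ is an input symbol, $W$ is an event symbol, $\psi$ is a quantifier-free
formula over state and input symbols, and every variable of the rule occurs in
$\bar t$. The edge also carries, for every state symbol $R$, a quantifier-free
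\emph{update formula} $\phi_{e,R}(\bar y)$ over all symbols.

\paragraph{\bf Semantics}
A \emph{configuration} over $X$ is a pair $(v,S)$ of a node and a set of state
facts. A \emph{letter} over $X$ is a triple $(e,I,E)$ of an edge, a set of input
facts and a set of events. At $(v,S)$, the letter \emph{justifies} the heads of
those instances of the rules of $e$ whose bodies hold in $S\cup I$. It is
\emph{enabled} if $e$ leaves $v$ and $E$ contains all justified events. It then
\emph{leads} to the target of $e$, with the state
\[ \{R(\bar d)\mid S\cup I\cup E\models\phi_{e,R}(\bar d)\}. \]
A word of letters is \emph{executable} from a configuration if its letters are
enabled in turn. Words are finite unless we say otherwise.

A \emph{history} is a word that is executable from $(v_0,\emptyset)$. A
\emph{run} is a history in which every letter justifies all its events. Runs are
the actual behaviors of the system, while a history may contain events whose
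cause lies outside its domain. A \emph{view} is a projection of a run over a
finite domain.

\subsection{Locality}

Let $Y\subseteq X$ be domains and $\gamma$ a configuration over $X$. A word over
$Y$ is also a word over $X$, in which tuples not contained in $Y$ receive no
inputs and no events. We use two properties throughout.
\begin{itemize}
\item[(P)] If $u$ leads from $\gamma$ to $\gamma'$, then $u|Y$ leads from
$\gamma|Y$ to $\gamma'|Y$.
\item[(L)] If a word over $Y$ is executable from $\gamma|Y$, then it is
executable from $\gamma$, and it justifies the same events.
\end{itemize}
Property (P) holds because rule bodies and update formulas are quantifier-free.
For (L), note also that a rule instance with a true body takes the values of all
its variables from a single input fact. In particular, a run over $Y$ is a run
over $X$. Renaming elements outside $C$ also preserves runs.

\begin{lemma}[Gluing]\label{lem:glue}
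Let $h_j$, $j\in J$, be finite or infinite histories over domains
$U_j\supseteq Y$ that pairwise intersect in $Y$. Assume that all $h_j|Y$ are
equal. Then the letterwise union $h$ is a history over $\bigcup_jU_j$ with
$h|U_j=h_j$. An event is justified at a position of $h$ iff it is justified at
that position of some $h_j$. In particular, if all $h_j$ are runs, then so is
$h$.
\end{lemma}
\begin{proof}
A fact of $h_i$ that lies over $U_j$, with $i\ne j$, lies over $Y$. Hence
$h|U_j=h_j$. Suppose that the first $t$ letters of $h$ form a history. By (P),
its last configuration projects to the corresponding configuration of each
$h_j$. A rule instance with a true body at the next position takes its input
fact from some $h_j$. It therefore lies in $U_j$, where its body has the same
truth value. This proves the claim about justification at that position, and
shows that the next letter is enabled.
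\end{proof}

\section{Quiescent Systems}\label{sec:quiescent}

We consider systems in which a group of participants can go through a cycle
without leaving a trace on the others.

\begin{definition}
Let a guarded system be given with a set of \emph{cut nodes} that contains $v_0$
and meets every cycle of the graph. The system is \emph{quiescent} if the
following holds for all domains $Y\subseteq X$. If a history over $X$ ends in a
configuration $\gamma$ at a cut node, and a word $c$ over $Y$ leads from
$\gamma|Y$ to $\gamma|Y$, then $c$ leads from $\gamma$ to $\gamma$.
\end{definition}

For instance, a system is quiescent, with all nodes as cut nodes, if a fact
$R(\bar d)$ can change only in the presence of an event $W(\bar d)$. The
\emph{safety problem} asks, for a quantifier-free formula $\beta(\bar x)$ over
the state symbols, whether no run over any domain ends in a state that satisfies
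$\exists\bar x.\,\beta$.

\begin{theorem}\label{thm:safety}
Safety of quiescent systems is decidable in \ThreeExp, and in \TwoExp{} if
arities are bounded. If safety is violated, then it is violated over a finite
domain.
\end{theorem}

We fix a quiescent system for the rest of this section.

\subsection{Replaying Cycles}

The visits to cut nodes split a history into \emph{rounds}, followed by an
\emph{unfinished part} that may be empty. We count the start configuration as
part of a round, and likewise for the unfinished part. Each of them has at most
as many letters as the graph has nodes.

Let $h_1h_2$ be a history over $X$, where $h_1$ ends in a configuration $\gamma$
at a cut node. A \emph{replay} after $h_1$ is a word $c$ over some domain
$Y\subseteq X$ that leads from $\gamma|Y$ to $\gamma|Y$, and whose rounds, taken
over $Y$, are all rounds of $h_1|Y$. The empty word is a replay. By quiescence,
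the \emph{insertion} of $c$ yields a history $h_1ch_2$, in which $h_2$ passes
through the same configurations as before.

We write $h\ext h'$, and call $h'$ an \emph{extension} of $h$, if $h'$ is
obtained from $h$ by finitely many insertions. In that case both end in the same
configuration, and $h\ell\ext h'\ell$ for every enabled letter $\ell$.

\begin{lemma}\label{lem:ext}
Let $h$ be a history over $X$, and let $Z\subseteq X$ be a domain.
\begin{enumerate}
\item If $h\ext h'$, then $h|Z\ext h'|Z$.
\item If $h|Z\ext g$, then $g=h'|Z$ for some extension $h'$ of $h$.
\item Any two extensions of $h$ have a common extension.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2) it suffices to treat one insertion. A replay over $Y$ after
$h_1$ projects to a replay over $Y\cap Z$ after $h_1|Z$. A replay after $h_1|Z$
is also a replay after $h_1$.

For (3), let $h=h_1h_2h_3$, let $c$ be a replay after $h_1$, and let $c'$ be a
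replay after $h_1h_2$. Then $c'$ is a replay after $h_1ch_2$, since this history
ends in the same configuration as $h_1h_2$ and contains all its rounds. So
$h_1ch_2c'h_3$ arises by one insertion from each of $h_1ch_2h_3$ and
$h_1h_2c'h_3$. This diamond property gives (3), by induction on the two numbers
of insertions.
\end{proof}

By (3), having a common extension is an equivalence relation. The next lemma
shows that the surrounding system can always produce the events of a replay.

\begin{lemma}[Replay]\label{lem:replay}
Every extension of a view is a view.
\end{lemma}
\begin{proof}
Let $\rho_1\rho_2$ be a run over a finite domain $U\supseteq X$, and let $c$ be
a replay over $Y$ after $\rho_1|X$, with rounds $c_1,\dots,c_m$. By quiescence,
$H_0:=\rho_1c\rho_2$ is a history over $U$. Only the events in $c$ may lack a
justification. We provide one helper for each round.

Write $\rho_1=p_js_jq_j$, where $s_j$ is a round with $s_j|Y=c_j$, and put
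\begin{align*}
d_j&:=((s_jq_j)|Y)\;c_1\cdots c_{j-1},\\
f_j&:=c_{j+1}\cdots c_m\;(\rho_2|Y),\\
H_j&:=p_j\,d_j\,s_j\,f_j.
\end{align*}
Over $Y$, the word $d_j$ leads from the start configuration of $c_j$ back to
that configuration. By quiescence, $p_jd_j$ and $p_j$ therefore end in the same
configuration over $U$. So $s_j$ is executable next, and justifies all its
events. By (L), $f_j$ is executable afterwards. Thus $H_j$ is a history over
$U$, and $H_j|Y=H_0|Y$.

For each $j\ge1$, rename the elements of $U\setminus Y$ in $H_j$ to fresh ones.
Glue $H_0,\dots,H_m$ by Lemma~\ref{lem:glue}. The events of $H_0$ in $c_j$ are
justified by $H_j$, which executes $s_j$ at the same positions. The other events
of $H_0$ are justified by $H_0$. The events of $H_j$ in $p_j$ and $s_j$ are
justified by $H_j$. Those in $d_j$ and $f_j$ lie over $Y$, so they are events of
$H_0$ as well. The union is therefore a run. Its projection to $X$ is
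$(\rho_1|X)\,c\,(\rho_2|X)$.
\end{proof}

The \emph{summary} $\sm(h)$ of a history consists of the list of its distinct
rounds, in order of first occurrence, and of its unfinished part. It determines
the last configuration of $h$, the summaries $\sm(h|Y)$, and the summaries
$\sm(h\ell)$ for enabled letters $\ell$.

\begin{lemma}\label{lem:summary}
Histories with equal summaries have a common extension.
\end{lemma}
\begin{proof}
Factor the two histories as
\begin{equation}\label{eq:factor}
r_1u_1\cdots r_nu_n\,r\qquad\text{and}\qquad r_1u'_1\cdots r_nu'_n\,r,
\end{equation}
where the $r_i$ are the first occurrences, $r$ is the unfinished part, and
$u_i,u_i'$ consist of rounds among $r_1,\dots,r_i$. Both $u_i$ and $u_i'$ lead
from the end $\gamma_i$ of $r_i$ to the start $\gamma_i'$ of $r_{i+1}$, or of
$r$ if $i=n$.

Some sequence $b_i$ of rounds among $r_1,\dots,r_i$ leads from $\gamma_i'$ to
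$\gamma_i$. If $u_i$ is empty, take the empty sequence. Otherwise $\gamma_i'$ is
the end of some $r_j$ with $j\le i$, and we take
$u_jr_{j+1}\cdots u_{i-1}r_i$, which is empty for $j=i$. Now $u_ib_iu_i'$ arises
from $u_i$ by inserting the replay $b_iu_i'$, and from $u_i'$ by inserting the
replay $u_ib_i$. Doing this for every $i$ gives a common extension.
\end{proof}

\subsection{Decidability}

\begin{proof}[Proof of Theorem~\ref{thm:safety}]
Let $k$ bound the number of variables in $\beta$ and in every rule. Let the
domain $B$ consist of $C$ and $k$ further elements of each sort. For an event
$w$ over $B$, let $Y_w$ consist of $C$ and the arguments of $w$.

Let $L$ be a set of histories over $B$. A letter $\ell$ that is enabled after
$h$ is \emph{supported} by $L$ if, for every event $w$ of $\ell$, there are
$g\in L$ and a letter $\ell'$ over $B$ such that $\ell'$ is enabled after $g$
and justifies $w$ there, and
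\[ \ell'|Y_w=\ell|Y_w,\qquad \sm(g|Y_w)=\sm(h|Y_w). \]
The support is \emph{exact} if we can always achieve $g|Y_w=h|Y_w$. We call $L$
(\emph{exactly}) \emph{closed} if it contains the empty word, and contains
$h\ell$ whenever $h\in L$ and $\ell$ is (exactly) supported by $L$ after $h$.
Closed sets are exactly closed.

\smallskip\noindent\emph{Claim 1. An exactly closed set $L$ contains $\rho|B$
for every run $\rho$ over a domain $U\supseteq B$.}

We use induction on the length of the run. Let $\rho\lambda$ be a run with last
letter $\lambda$, and let $w$ be an event of $\lambda|B$. A rule instance that
justifies $w$ involves at most $k$ elements outside $C$, including those of
$Y_w\setminus C$. So some sort-preserving permutation $f$ of $U$ fixes $Y_w$
pointwise and maps the instance into $B$. By induction, $\rho|B$ and
$g:=f(\rho)|B$ are in $L$. The history $g$ and the letter $f(\lambda)|B$ provide
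exact support for $w$. Hence $(\rho\lambda)|B\in L$.

\smallskip\noindent\emph{Claim 2. The set of histories over $B$ that can be
extended to a view is closed. The set of views over $B$ is exactly closed.}

Let $h$ belong to the first set, and let $\ell$ be supported by that set. Let
$w_1,\dots,w_m$ be the events of $\ell$, with witnesses $g_j,\ell_j$, and put
$Y_j:=Y_{w_j}$. Choose a run $\rho_0$ over a finite domain $U_0$ with
$h\ext\rho_0|B$. We attach the witnesses one at a time.

Suppose that the run $\rho_{j-1}$ over the finite domain $U_{j-1}$ satisfies
$h\ext\rho_{j-1}|B$. Choose a run $\sigma$ over a finite domain with
$g_j\ext\sigma|B$. Rename its elements outside $Y_j$ to fresh ones, rename $g_j$
and $\ell_j$ in the same way, and let $B_j$ be the image of $B$. By
Lemma~\ref{lem:summary}, $h|Y_j$ and $g_j|Y_j$ have a common extension. By
Lemma~\ref{lem:ext}(1) and~(3), so do $\rho_{j-1}|Y_j$ and $\sigma|Y_j$. By
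Lemma~\ref{lem:ext}(2), there are extensions of $\rho_{j-1}$ and of $\sigma$
with equal projections to $Y_j$. By Lemma~\ref{lem:replay}, these extensions are
projections of runs over finite domains, which we choose to intersect in $Y_j$.
Gluing them gives a run $\rho_j$ over a finite domain $U_j$ with
$\rho_{j-1}\ext\rho_j|U_{j-1}$ and $g_j\ext\rho_j|B_j$.

By Lemma~\ref{lem:ext}(1), we obtain $h\ext\rho_m|B$ and $g_j\ext\rho_m|B_j$ for
all $j$. So the last configuration of $\rho_m$ projects to those of $h$ and of
the $g_j$. We have $B\cap B_j=Y_j$ and $B_i\cap B_j=Y_i\cap Y_j$ for $i\neq j$.
Hence the letters $\ell,\ell_1,\dots,\ell_m$ have the same edge and agree
wherever their domains overlap. Let $\lambda$ consist of this edge, the union of
their inputs, and all events that these inputs justify after $\rho_m$. Then
$\rho_m\lambda$ is a run.

The inputs of $\lambda$ project to those of $\ell$ and of each $\ell_j$. So
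$\lambda$ contains every $w_j$. Conversely, an event of $\lambda|B$ is justified
by an instance that lies in $B$ or in some $B_j$. In the first case it belongs
to $\ell$, because $\ell$ is enabled. In the second case it belongs to
$\ell_j|Y_j=\ell|Y_j$. Thus $\lambda|B=\ell$, and
$h\ell\ext(\rho_m\lambda)|B$.

If $h$ and the $g_j$ are views and the support is exact, we choose runs that
project to $h$ and $g_j$ themselves. They can be glued without any insertion,
and then $h\ell=(\rho_m\lambda)|B$. This proves Claim~2.

\smallskip
Let $L^*$ be the least closed set. If some run violates safety, we may enlarge
and rename its domain so that it contains $B$ and the tuple satisfying $\beta$
lies in $B$. By Claim~1, some history in $L^*$ then ends in a state satisfying
$\exists\bar x.\,\beta$. Conversely, Claim~2 turns such a history into a
violating run over a finite domain.

Support depends only on summaries. The set of summaries of $L^*$ can therefore
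be computed by saturation. Let $n$ be the input size and $F$ the number of facts
over $B$. There are $2^{\mathrm{poly}(n,F)}$ letters and rounds, and hence
$2^{2^{\mathrm{poly}(n,F)}}$ summaries. The saturation takes time polynomial in
this bound. Finally, $F$ is at most exponential in a polynomial of $n$, and
polynomial for bounded arities.
\end{proof}

\subsection{Finite-state Views}

Summaries determine views only up to extension. The views themselves can also be
computed, although we give no complexity bound for this.

\begin{theorem}\label{thm:regular}
For a quiescent system and a domain $B$ as above, with $k$ arbitrarily large,
the views over $B$ form a regular language, and an automaton for it can be
computed. An infinite word over $B$ is the projection of an infinite run iff all
its finite prefixes are views.
\end{theorem}
\begin{proof}
Write $h\preceq h'$ if the two histories have equal summaries and, in the
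factorization~\eqref{eq:factor}, each sequence of rounds $u_i$ is a scattered
subword of $u_i'$. The subword order over a finite alphabet is a
well-quasi-order~\cite{Higman52}, and so is $\preceq$. The gaps of an embedding
of $u_i$ into $u_i'$ are cycles of rounds among $r_1,\dots,r_i$, so they are
replays. Thus $h\preceq h'$ implies $h\ext h'$. By Lemma~\ref{lem:replay}, the
set $\mathcal V$ of views is a finite union of cones $\{h'\mid h\preceq h'\}$.
Each cone is recognized by an automaton that tracks the summary and matches the
$u_i$ greedily.

Enumerate the runs over finite domains containing $B$, and let
$L\subseteq\mathcal V$ be the union of the cones of the views found so far. Stop
when $L$ is exactly closed. This test is effective: exact support for an event
$w$ of a given letter says that $h|Y_w$ lies in the projection of a regular
subset of $L$, so the test consists of inclusions between regular languages. If
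we stop, then $L=\mathcal V$ by Claim~1. We do stop, because eventually
$L=\mathcal V$, which is exactly closed by Claim~2.

By the two claims, all prefixes of the projection of an infinite run are views.
Conversely, suppose that all prefixes of $u$ are views. For each $n$, take a run
that projects to the first $n$ letters of $u$, and append the rest of $u$. By
(L), this is an infinite history. Rename these histories apart outside $B$ and
glue them. Every event of $u$ is justified in one of them, and every other event
is justified in the history it comes from. The union is therefore a run.
\end{proof}

\section{Workflows}\label{sec:workflows}

We use the language of~\cite{CCS17}, with quantifier-free guards.

\begin{example}\label{ex:conf}
The following conference workflow is the running example of~\cite{CCS17}.
Members $x,y$ declare conflicts, receive papers $p$, and submit reports $r$.
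They then alternate between reading and revising.
\[\small
\begin{array}{@{}l@{\ \ }l@{}}
(b_1)&\wforall\ x,p\ \wmay.\ \rel{true}\to\rel{Conf}\wadd(x,p)\\
(b_2)&\wforall\ x,p\ \wmay.\ \neg\rel{Conf}(x,p)\to\rel{Assign}\wadd(x,p)\\
(b_3)&\wforall\ x,p,r.\ \rel{Assign}(x,p)\land O(x,p,r)\\
&\qquad\to\rel{Review}\wadd(x,p,r)\\
&\wloop\ \{\\
(b_4)&\quad\wforall\ x,y,p,r.\ \rel{Assign}(x,p)\land\rel{Review}(y,p,r)\\
&\qquad\quad\to\rel{Read}\wadd(x,y,p,r)\\
(b_5)&\quad\wforall\ x,p,r\ \wmay.\ \rel{Assign}(x,p)\land O(x,p,r)\\
&\qquad\quad\to\rel{Review}\wadd(x,p,r)\ \}
\end{array}
\]
\end{example}

\subsection{Workflow Language}

A workflow has agent sorts and data sorts, constants, updatable \emph{workflow
relations}, and \emph{oracles} that carry secret input. It is built from blocks
by sequencing, non-deterministic choice and $\wloop$. A block has the form
\[ \wforall\ \bar x\ [\wmay].\ \ \theta_1\to R_1\wpm\bar u_1;\ \dots;\
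\theta_n\to R_n\wpm\bar u_n. \]
Each statement adds ($\wadd$) or deletes ($\wsub$) a tuple of a workflow
relation. The guards $\theta_i$ are quantifier-free formulas over workflow
relations and oracles, and all variables are among $\bar x$. In a $\wmay$ block,
$x_1$ has an agent sort. The \emph{width} of a workflow is the maximum of its
arities and of the numbers of variables of its blocks.

\subsection{Semantics}

The edges of the control flow graph carry blocks or are idle. An idle self-loop
at the final node makes every execution infinite. By adding idle edges, we
ensure that the entry node has no incoming edge, that the target of a block has
no other incoming edge, and that the non-trivial strongly connected components
are the outermost loops and the final self-loop.

A \emph{trace} fixes a finite or infinite universe, values for the constants,
and an infinite path from the entry node. At each time point it interprets the
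oracles, and for a $\wmay$ block also a relation $\rel{Choice}(\bar x)$. The
tuples with first component $x_1$ are the \emph{choices} of the agent $x_1$.
Workflow relations are initially empty. A block is executed simultaneously for
all values of $\bar x$, or for all chosen ones in the case of $\wmay$. Guards
refer to the state before the block. If several statements affect the same
tuple, the last one decides.

\subsection{Event-driven Workflows}

A block is \emph{non-omitting} if each $\bar u_i$ contains all of $\bar x$. We
call a block \emph{triggered} if it is a $\wmay$ block, or if each of its guards
has as a conjunct an oracle atom that contains all of $\bar x$. The other blocks
are \emph{automatic}. An automatic block $b$ in a loop is a \emph{refresh block}
if
\begin{itemize}
\item its guards mention no oracle and no relation that $b$ updates,
\item each relation in its guards is either never added to or never deleted from
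in the loop, and
\item no other block of the loop updates a relation that $b$ updates.
\end{itemize}

\begin{definition}\label{def:ed}
A workflow is \emph{event-driven} if
\begin{enumerate}
\item all automatic blocks are non-omitting, and
\item every outermost loop either contains only triggered blocks, or has a body
$w_1;b;w_2$, where $b$ is a refresh block and $w_1,w_2$ are possibly empty,
loop-free, and contain only triggered blocks.
\end{enumerate}
\end{definition}

Example~\ref{ex:conf} is event-driven: its only automatic block is the refresh
block $b_4$. It stays event-driven if we add arbitrary $\wmay$ blocks over new
relations to the loop, for instance to forward, retract or anonymize messages.

\section{Hyperproperties}\label{sec:hyper}

\subsection{Non-interference in Workflows}

We spell out Non-interference with Declassification from~\cite{CCS17}, in the
case that all agents are causal. Consider two traces with the same universe,
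constants and path.

\paragraph{\bf Agent Model}
An agent $x$ observes the tuples $R(x,\bar z)$ of the workflow relations. He is
\emph{informed} at time $t$ if, at some time $t'\le t$, one of these tuples is
present in exactly one of the traces.

\paragraph{\bf Declassification}
For each oracle $O$ and each agent sort, we are given a quantifier-free formula
$\phi_O(a,\bar y)$ over the workflow relations. It says that the agent $a$ is
entitled to know $O(\bar y)$. In Example~\ref{ex:conf} it is
$\neg\rel{Conf}(a,p)$.

\paragraph{\bf Leaks}
The pair of traces is \emph{admissible} for $a$ if, at every time point,
\begin{itemize}
\item every agent who is not informed makes the same choices in both traces,
\item $a$ makes the same choices in both traces, and
\item the traces agree on $O(\bar y)$ whenever $\phi_O(a,\bar y)$ holds in at
least one of them.
\end{itemize}
A \emph{leak} is a pair that is admissible for some agent $a$ and in which $a$
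becomes informed. A workflow is \emph{non-interferent} if it has no leak. There
is no bound on the universe, or on the number of agents whose choices differ.

\subsection{Verification}

\begin{theorem}\label{thm:main}
Non-interference of event-driven workflows against unbounded coalitions is
decidable in \ThreeExp, and in \TwoExp{} for bounded width. If there is a leak,
then there is one over a finite universe.
\end{theorem}
\begin{proof}
We build a self-composition~\cite{BDR04} that tracks informed agents, as
in~\cite{CSF18}, and show that it is quiescent. Add a constant $a$ and one
constant of each sort. There are exponentially many ways to choose the sort of
$a$ and the equalities between constants. We treat each of them separately,
identifying equal constants.

\smallskip\noindent\emph{The system.}
Its graph is the control flow graph. For each workflow relation $R$ it has state
symbols $R^1$, $R^2$ and $D_R$. For each oracle $O$ it has input symbols $O^1$
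and $O^2$. For a formula $\theta$, let $\theta^i$ be obtained by replacing each
$R$ by $R^i$. In addition, $O(\bar y)$ is replaced by $O^1(\bar y)$ if $i=1$,
and by
\[ (\delta\land O^1(\bar y))\lor(\neg\delta\land O^2(\bar y)),\qquad
\delta:=\phi_O^1(a,\bar y)\lor\phi_O^2(a,\bar y), \]
if $i=2$. As the inputs vary, this produces exactly the pairs of oracles that
declassification allows.

A statement $s$ of the form $\theta\to R\wpm\bar u$ in a triggered block $b$
gets event symbols $W_s^1$ and $W_s^2$. If $b$ is a $\wmay$ block, the rules for
$i=1,2$ are
\begin{gather*}
\rel{Both}_b(\bar x)\land\theta^i\to W^i_s(\bar u),\\
\rel{Only}^i_{b,Q}(\bar x,\bar z)\land x_1\ne a\land D_Q(x_1,\bar z)
\land\theta^i\to W^i_s(\bar u).
\end{gather*}
Here $\rel{Both}_b$ and $\rel{Only}^i_{b,Q}$ are new input symbols, $Q$ ranges
over the workflow relations whose first sort is that of $x_1$, and $x_1\ne a$ is
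read as true if the sorts differ. If $b$ is not a $\wmay$ block, then $\theta$
has a conjunct $O(\bar t)$ that contains all of $\bar x$. The rules are then
$O^j(\bar t)\land\theta^i\to W_s^i(\bar u)$ for $i,j\in\{1,2\}$. Note that
$\theta^i$ implies $O^1(\bar t)\lor O^2(\bar t)$.

In a triggered block, $s$ \emph{affects} $R^i(\bar y)$ if $W^i_s(\bar y)$ holds.
In an automatic block, it does so if
$\exists\bar x.\,\theta^i\land\bar y=\bar u$ holds. This quantifier can be
removed by substitution, because the block is non-omitting. The update formula
of $R^i(\bar y)$ returns the value written by the last statement that affects
it, and the old value if there is none. On every edge, $D_R$ is enlarged by the
tuples on which the new values of $R^1$ and $R^2$ differ.

\smallskip\noindent\emph{Correctness.}
Given an infinite run, let $\bar x$ be chosen in trace $i$ if the body of one of
the two displayed kinds of rules holds, disregarding $\theta^i$. This defines a
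pair of traces, in which $x$ is informed iff some $D_Q(x,\bar z)$ holds. The
pair is therefore admissible for $a$. Conversely, given an admissible pair, let
$\rel{Both}_b$ contain the common choices. Let
$\rel{Only}^i_{b,Q}(\bar x,\bar z)$ hold iff $\bar x$ is chosen only in trace
$i$, and let $O^i$ be the oracle of trace $i$. The resulting run reproduces the
pair. Every finite run can be continued forever. So a leak exists iff some run
reaches $\exists\bar z.\,D_R(a,\bar z)$ for some $R$.

\smallskip\noindent\emph{Quiescence.}
In a loop with a refresh block, the only cut node is the target of that block.
All nodes outside such loops are cut nodes. Let a history over $X$ end in
$\gamma$ at a cut node, and let a non-empty word $c$ over $Y$ lead from
$\gamma|Y$ to itself. It stays in one strongly connected component. By (P), the
facts over $Y$ return to their values. Call the other facts \emph{outer}. We
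show that no outer fact changes at any step of $c$.

Idle edges change no fact $R^i(\bar d)$. A triggered block changes it only in
the presence of an event $W^i_s(\bar d)$, and $c$ contains no outer events.
Suppose that the component has a refresh block $b$, so that $b$ is the last
block of the history. Let $G$ be the set of relations in its guards. Only
triggered blocks of the loop update $G$, so the outer facts of $G$ are constant
along $c$. The facts of $G$ over $Y$ change monotonically and return to their
values, so they are constant too. Since $b$ does not update $G$, each execution
of $b$ in $c$ sees the same guard values as the last execution in the history.
It repeats the same writes, which no other block has undone, and changes
nothing.

Finally, $D_R$ contains all current differences between $R^1$ and $R^2$ in every
configuration of a history. The outer facts of $R^1$ and $R^2$ do not change, so
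neither do those of $D_R$.

The system has polynomial size, and its arities are at most twice the width.
Theorem~\ref{thm:safety} completes the proof.
\end{proof}

The construction has two further consequences. The \emph{asynchronous reading}
of a workflow executes each automatic block only for those tuples that a
scheduler selects. The scheduler is arbitrary, but acts identically in both
traces.

\begin{corollary}
For every workflow, non-interference of its asynchronous reading against
unbounded coalitions is decidable within the bounds of Theorem~\ref{thm:main}.
It implies non-interference of the workflow.
\end{corollary}
\begin{proof}
Translate automatic blocks like $\wmay$ blocks, keeping only the rules for
$\rel{Both}_b$. The system is quiescent, with all nodes as cut nodes. A
scheduler that always selects all tuples gives the original semantics.
\end{proof}

\begin{corollary}
For an event-driven workflow and a quantifier-free LTL formula $\phi(\bar x)$
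over its workflow relations, it is decidable whether all traces satisfy
$\forall\bar x.\,\phi$. The same holds for formulas over two copies of the
relations and all admissible pairs of traces.
\end{corollary}
\begin{proof}
Admissible pairs correspond to infinite runs of the self-composition, and every
trace forms an admissible pair with itself. Choose $k\ge|\bar x|$. By symmetry,
it suffices to consider values of $\bar x$ in $B$. By
Theorem~\ref{thm:regular}, what remains is LTL model checking of a finite
automaton~\cite{SC85}.
\end{proof}

\subsection{Undecidability}

Neither condition of Definition~\ref{def:ed} can be dropped. To show this, we
let a coalition search a graph. Let $w_0$ be a workflow with one agent sort, no
oracles, and relations $\rel{Src}$, $\rel{Dst}$ and $\rel{Edge}$ on agents. The
\emph{relay} of $w_0$ appends the following blocks, over new relations:
\[\small
\begin{array}{l}
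\wforall\ x\ \wmay.\ \rel{Src}(x)\land O(x)\to\rel{Got}\wadd(x)\\
\wloop\ \{\ \wforall\ x,y\ \wmay.\ \rel{Edge}(x,y)\to\rel{Msg}\wadd(y,x)\ \}
\end{array}
\]
Its declassification condition is $\phi_O(a,x):=\neg\rel{Dst}(a)$.

\begin{lemma}\label{lem:relay}
The relay has a leak iff some execution of $w_0$ ends with an $\rel{Edge}$-path
from $\rel{Src}$ to $\rel{Dst}$. If all such paths have length at least $d$,
then in every leak at least $d$ agents make different choices in the two traces.
\end{lemma}
\begin{proof}
Consider a leak for $a$. By induction on time, nobody is informed during $w_0$,
and both traces end $w_0$ in the same state. There we have $a\in\rel{Dst}$,
since otherwise the oracles agree and nobody is ever informed. An agent $y$
first becomes informed either through $\rel{Got}(y)$ or through some
$\rel{Msg}(y,x)$. In the first case $y\in\rel{Src}$. In the second case
$\rel{Edge}(x,y)$ holds and the choices of $x$ differ, so $x$ was informed
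earlier. Going backwards from $a$ gives a simple path from $\rel{Src}$ to $a$,
on which all agents other than $a$ make different choices.

Conversely, let $x_0,\dots,x_m$ be a simple path from $\rel{Src}$ to
$\rel{Dst}$, and put $a=x_m$. Execute $w_0$ identically in both traces. Let
$x_0$ choose the first new block in both, and let $O(x_0)$ hold in the first
trace only. In iteration $j$, the informed agent $x_{j-1}$ chooses
$(x_{j-1},x_j)$ in the first trace only. This is a leak.
\end{proof}

\begin{theorem}\label{thm:undec}
Non-interference against unbounded coalitions is undecidable for
\begin{enumerate}
\item loop-free workflows with omitting automatic blocks, and for
\item non-omitting workflows of width $2$ without deletions, in which all blocks
are $\wmay$ blocks except for two refresh blocks in one loop.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This is the standard encoding of first-order logic. Let $\chi$ be a sentence
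about a binary relation, which a $\wmay$ block fills arbitrarily. Let $c$ be a
constant agent. For each subformula $\psi(\bar x)$, in bottom-up order, an
automatic block computes a relation $R_\psi(c,\bar x)$. Existential quantifiers
become omitted variables. A final $\wmay$ block with guard
$R_\chi(c)\land O(x)$ adds $x$ to $\rel{Got}$. With $\phi_O:=\rel{false}$, there
is a leak iff $\chi$ is satisfiable.

(2) We reduce from the halting problem for two-counter machines started with
empty counters~\cite{Minsky67}. The workflow $w_0$ begins as follows, where each
statement with index $i$ is present for $i=1$ and $i=2$.
\[\small
\begin{array}{l}
\wloop\ \{\\
\quad\wforall\ x\ \wmay.\ \rel{true}\to A_1\wadd(x)\\
\quad\wforall\ x\ \wmay.\ \rel{true}\to A_2\wadd(x)\\
\quad\wforall\ x,y.\ A_i(x)\oplus A_i(y)\to\rel{NEq}_i\wadd(x,y);\\
\quad\phantom{\wforall\ x,y.\ }B_i(x)\oplus A_i(y)\to\rel{NSucc}_i\wadd(x,y)\\
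\quad\wforall\ x.\ A_i(x)\to B_i\wadd(x)\ \}
\end{array}
\]
Let $t_i(x)$ be the iteration in which $x$ enters $A_i$. At the third block of
iteration $t$, the fact $A_i(x)$ means $t_i(x)\le t$, and $B_i(x)$ means
$t_i(x)+1\le t$. After the loop, we therefore have for $x,y\in A_i$:
\begin{align*}
\neg\rel{NEq}_i(x,y)&\iff t_i(y)=t_i(x),\\
\neg\rel{NSucc}_i(x,y)&\iff t_i(y)=t_i(x)+1.
\end{align*}
Next, $\wmay$ blocks fill a unary relation for each control state. Let $c$ be a
constant agent. Call $x$ \emph{valid} if it has exactly one control state and
$x,c\in A_1\cap A_2$. Its counter values are $t_i(x)-t_i(c)$. Equality,
increment and decrement are expressed by the two equivalences, and the zero test
is $\neg\rel{NEq}_i(x,c)$.

Three non-omitting $\wmay$ blocks can thus add valid agents with the initial
configuration to $\rel{Src}$, valid halting ones to $\rel{Dst}$, and valid pairs
that form a step of the machine to $\rel{Edge}$. A path from $\rel{Src}$ to
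$\rel{Dst}$ is a halting computation. Conversely, a halting computation yields
such a path if we take one agent per configuration, $t_i(c)=1$, and enough
iterations. Lemma~\ref{lem:relay} concludes the proof.
\end{proof}

\section{Complexity}\label{sec:complexity}

Both lower bounds in this section let agents spell out long words. A $\wmay$
block can miss letters. However, a reader who counts as many letters as the
writer is able to write has missed none.

\begin{lemma}\label{lem:words}
Let $n\ge1$ be given in unary, let $m=n$ or $m=2^n-1$, and let $N=2^m$. Let
finitely many deterministic automata $\mathcal A$ be given, each reading
$d\le3$ words over an alphabet $\Gamma$ synchronously. In polynomial time we can
build a workflow of non-omitting $\wmay$ blocks without oracles, and
quantifier-free formulas $\rel{Ok}_{\mathcal A}(x_1,\dots,x_d)$, with the
following properties.
\begin{enumerate}
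\item Every execution assigns a word in $\Gamma^N$ to some of the agents. If
$\rel{Ok}_{\mathcal A}(\bar x)$ holds at its end, then all $x_i$ have words, and
$\mathcal A$ accepts the tuple of these words.
\item In some execution, every word is assigned to an agent, and the converse
implication holds as well.
\end{enumerate}
For $m=n$ the width is at most $3$.
\end{lemma}
\begin{proof}
We put all the following blocks into one loop. Since each can be skipped, they
can be executed in any order.

\smallskip\noindent\emph{Counters.}
A counter for tuples $\bar v$ of agents has its own relations $\rel{Busy}$,
$\rel{Bit}_p$, $\rel{Carry}_p$ and $\rel{Pass}_p$, for $0\le p\le m$. A block
that \emph{ticks} the counter has the conjunct $\neg\rel{Busy}(\bar v)$ in all
its guards, and adds $\bar v$ to $\rel{Busy}$ and $\rel{Carry}_0$. Each line
below is a $\wmay$ block, for $p<m$. We leave out the argument $\bar v$ and
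write $+$ and $-$ for additions and deletions.
\[\small
\begin{array}{r@{\ \to\ }l}
\rel{Carry}_p\land\rel{Bit}_p&-\rel{Carry}_p,\ -\rel{Bit}_p,\ +\rel{Carry}_{p+1}\\
\rel{Carry}_p\land\neg\rel{Bit}_p&-\rel{Carry}_p,\ +\rel{Bit}_p,\ +\rel{Pass}_{p+1}\\
\rel{Pass}_p&-\rel{Pass}_p,\ +\rel{Pass}_{p+1}\\
\rel{Pass}_m&-\rel{Pass}_m,\ -\rel{Busy}
\end{array}
\]
Each tick starts an increment of an $m$-bit number. So at most $N$ ticks are
possible, and $\rel{Carry}_m$ can be reached exactly after the $N$-th.

For $m=2^n-1$, we write $p$ in binary as $n$ further arguments. They have a data
sort with constants $0$ and $1$, and we add $0\ne1$ to all guards. Each of the
first three lines becomes $n$ blocks, with $p=z_1\cdots z_j01\cdots1$ and
$p+1=z_1\cdots z_j10\cdots0$ for $0\le j<n$. The $z_i$ are additional block
variables. These blocks are non-omitting.

\smallskip\noindent\emph{Writers.}
For each $g\in\Gamma$, a block lets an agent $x$ \emph{write} $g$. It ticks a
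counter for $x$, toggles a relation $\rel{Odd}(x)$, and records $g$ as the
current letter of $x$. An agent who writes $N$ letters is assigned the word they
form.

\smallskip\noindent\emph{Readers.}
For each $\mathcal A$, a tuple $\bar x$ has a counter, a relation
$\rel{Odd}_{\mathcal A}(\bar x)$, and relations that store a state of
$\mathcal A$. The initial state is represented by all of the latter being false.
For each transition, a block checks that the stored state is its source, that
the current letters of the $x_i$ form its label, and that
$\rel{Odd}(x_i)\oplus\rel{Odd}_{\mathcal A}(\bar x)$ holds for all $i$. It then
ticks the counter, toggles $\rel{Odd}_{\mathcal A}(\bar x)$ and stores the
target state. The formula $\rel{Ok}_{\mathcal A}(\bar x)$ says that this counter
has reached $\rel{Carry}_m$ and that the stored state is accepting.

Suppose that it holds. Let $n_j$ be the number of letters that $x_i$ has written
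at the time of the $j$-th read. The $n_j$ are non-decreasing, and
$n_j\equiv j\pmod 2$. Hence $1\le n_1<\dots<n_N\le N$, which forces $n_j=j$.
This proves~(1). For (2), take one agent per word, and alternate between one
write of all agents and one read of all tuples, completing the increments in
between.
\end{proof}

\begin{theorem}\label{thm:hard}
Non-interference of event-driven workflows is \ThreeExp-hard, and \TwoExp-hard
for width $3$. This holds even if all blocks are $\wmay$ blocks and nothing is
declassified.
\end{theorem}
\begin{proof}
The class \TwoExp{} equals alternating exponential space, and \ThreeExp{} equals
alternating doubly exponential space~\cite{CKS81}. Fix such a machine, with two
successors for each non-halting configuration. For a given input, its
configurations are words of length $N$ as in Lemma~\ref{lem:words}, with $n$
polynomial, and with $m=n$ or $m=2^n-1$ respectively.

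Let the automata $\rel{init}$ and $\rel{acc}$ recognize the initial
configuration and the accepting halting ones. Let $\rel{step}$ accept $(u,v,v')$
if $u$ is universal with successors $v$ and $v'$, or if $u$ is existential and
$v=v'$ is a successor of $u$. These automata have polynomial size. Append the
following blocks to the workflow of the lemma.
\[\small
\begin{array}{l}
\wloop\ \{\\
\quad\wforall\ x\ \wmay.\ \rel{Ok}_{\rel{acc}}(x)\to\rel{Win}\wadd(x)\\
\quad\wforall\ x,y,z\ \wmay.\ \rel{Ok}_{\rel{step}}(x,y,z)\land
\rel{Win}(y)\land\rel{Win}(z)\\
\qquad\quad\to\rel{Win}\wadd(x)\ \}\\
\wforall\ x\ \wmay.\ \rel{Ok}_{\rel{init}}(x)\land\rel{Win}(x)\land O(x)
\to\rel{Got}\wadd(x)
\end{array}
\]
By Lemma~\ref{lem:words}(1), the machine accepts from the word of every agent in
$\rel{Win}$. By (2), in some execution every configuration from which it accepts
belongs to an agent in $\rel{Win}$. The traces of an admissible pair have equal
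states up to the last block. With $\phi_O:=\rel{false}$, a leak therefore exists
iff the machine accepts its input. Both classes are closed under complement.
\end{proof}

\begin{theorem}\label{thm:coalition}
For every $n\ge1$ there is a workflow of size polynomial in $n$, consisting of
non-omitting $\wmay$ blocks, that has a leak, and in each of whose leaks at
least $2^{2^{2^n-1}}-1$ agents make different choices in the two traces.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:words} with $m=2^n-1$ and $\Gamma=\{0,1\}$, reading words
as binary numbers. Use automata for $0^*$, for $1^*$ and for the successor
relation. Append three $\wmay$ blocks that copy the corresponding formulas
$\rel{Ok}$ into $\rel{Src}$, $\rel{Dst}$ and $\rel{Edge}$. Some execution has a
path from $\rel{Src}$ to $\rel{Dst}$, and every such path has length $2^N-1$.
Now apply Lemma~\ref{lem:relay}.
\end{proof}

\section{Related Work}

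The workflow language, the agent model and the security property are due to
Finkbeiner et al.~\cite{ATVA16,CCS17}. The decidable class of~\cite{CCS17} is
incomparable with ours. It allows arbitrary non-omitting blocks in loops and
temporal declassification conditions, but it bounds the coalition and excludes
omitting blocks. The undecidability proof for unbounded coalitions in that paper
places a tiling problem in a quantified temporal declassification condition.
Theorem~\ref{thm:undec}(2) reuses its idea of passing a secret along a chain of
causal agents, and needs only a single literal as the condition.

M\"uller, Seidl and Z\u{a}linescu~\cite{CSF18} reduce non-interference to a
universal invariant of an instrumented workflow. The reduction in
Theorem~\ref{thm:main} is a variant of theirs. The results closest to
Theorem~\ref{thm:safety} are those of M\"uller and Seidl~\cite{MS22}. They guard
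existential quantifiers by input predicates, as we do, and use stratification
and restrictions on negation to make the iteration of weakest preconditions
terminate. From this they obtain decidability for coalitions of bounded size. We
start from the empty state and require quiescence, but allow arbitrary recursive
dependencies. Seidl, M\"uller and Finkbeiner~\cite{SMF20} study the related
synthesis problem and classify its monadic case.

Keeping copies of a process in reserve is a standard technique for processes
that communicate through a register without locks~\cite{Hague11,EGM16}.
Muscholl, Seidl and Walukiewicz~\cite{MSW17} extend it to dynamically created
trees of processes. The idea of recording only first occurrences also comes from
this line of work. In our setting the state belongs to overlapping tuples, and
no tree is given. We therefore replay cycles on arbitrary subsets of a tuple,
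and need the confluence in Lemma~\ref{lem:ext}. Guillou, Mascle and
Waldburger~\cite{GMW24} combine copying with the subword order for broadcast
networks with registers, where coverability is not primitive recursive. Gluing
structures along small interfaces is familiar from guarded
logics~\cite{Graedel99}. Our saturation resembles view abstraction~\cite{AHH13},
applied to histories instead of states.

\section{Conclusion}

We have shown that event-driven workflows can be verified for all numbers of
participants and conspirators at once, and we have determined the complexity of
doing so. Recursion, projection, negation and deletion are all compatible with
decidability. With quantifier-free guards and declassification conditions,
undecidability arises only from automatic blocks, which are guaranteed to act on
all tuples.

Several questions remain. We have not treated temporal declassification
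conditions, and we do not claim that every clause in the definition of a refresh
block is necessary. The hardness proof uses an omitting block, so the complexity
of the non-omitting case is open. Finally, we have not implemented the
procedure. Its cost depends on the number of reachable summaries, which should
be measured on realistic workflows.

\end{document}
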